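\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rt}{\tilde{\mathcal{R}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mi}{m_{\mathrm{in}}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{A short convergence proof for the generalized conditional gradient method in potential mean field games}
\author{Claude}
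\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of Bonnans, Lavigne and Pfeiffer for the generalized conditional gradient method in potential mean field games, with the same assumptions and the same norms. The key a priori estimate is a bound on the optimal feedback in the supremum norm. We obtain it by comparing a translate of the value function with a multiple of it. All rates then follow from one quadratic growth inequality for the cost of a single agent. The argument also recovers the sharper rates of Lavigne and Pfeiffer and the existence of the equilibrium.
\end{abstract}

\section{Introduction}

Mean field games \cite{LL,HMC} describe Nash equilibria among a continuum of agents. When the interactions derive from convex potentials, the equilibrium minimizes a convex functional. The generalized conditional gradient method \cite{BLM}, applied to this functional, computes a best response to the current belief and averages the two. It is thus a form of fictitious play \cite{CH}, as observed in \cite{Geist,BLP}.

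\paragraph{Framework}
We consider the second-order model with congestion and price of Bonnans, Lavigne and Pfeiffer \cite{BLP}. They prove that the method is well defined and that the primal gap $\epsilon_k$ is $O(1/k)$ for the steps $\delta_k=2/(k+2)$ and $O(\ln(k)/k)$ for $\delta_k=1/(k+1)$. They also prove that the exploitability and the errors on all variables of the game are $O(\epsilon_k^{1/2})$. Our aim is a simpler proof of these statements.

\paragraph{Convergence rates}
Lavigne and Pfeiffer \cite{LP}, building on Kunisch and Walter \cite{KW}, improved the rate to $O(k^{-\theta})$ for $\delta_k=\theta/(k+\theta)$ and obtained linear convergence with a line search. Theirs is the closest work to ours, and we claim no novelty for these rates. Discretized problems and local couplings are treated in \cite{LiuP,NS}. Yu, Cheng, Liu and Zhao \cite{YCLZ} study non-potential games without price, assuming that a classical equilibrium exists.

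\paragraph{Regularity estimates}
Most of the work in \cite{BLP} goes into uniform bounds on the iterates. The value function is studied through stochastic control, viscosity solutions and the Leray--Schauder theorem. Its equation is then differentiated, and maximal $L^p$ regularity bounds the derivative of the feedback, which in turn yields bounds on the density. The analysis of \cite{LP} also rests on viscosity solutions, parabolic Sobolev spaces and derivatives of the feedback. Both papers take the existence of the equilibrium from \cite{BHP}.

\paragraph{Contributions}
We replace these tools with three observations.
\begin{enumerate}
\item Once a constant is added to the costs, a translation by $y$ increases them by a factor of at most $1+C|y|$. By the maximum principle the same holds for the value function, so the feedback is bounded.
\item Under a bounded drift, the solution of the Fokker--Planck equation that starts from the constant $1$ stays in $[1/2,3/2]$ for a fixed time. By linearity and positivity, all the densities are bounded above and below. No bound on a derivative of the feedback is needed.
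\item The individual cost grows quadratically away from the best response. At the iterates this gives the rates, and at the equilibrium it gives the error estimates.
\end{enumerate}
From parabolic theory we import only the classical solvability of linear equations, the weak maximum principle and the heat kernel. Schauder theory is used qualitatively, and none of its estimates enters our constants. We use no result of \cite{BLP,LP,BHP}.

Several ideas have precedents. The first observation is an analytic version of the translation of trajectories in \cite[Proposition 1]{BHP}. Multiplying a solution by a constant close to one is a standard device for convex Hamiltonians, see \cite{DLL}. The bounds in the second observation are a special case of Aronson's \cite{Aronson}. The quadratic growth comes from the usual verification computation, as in \cite{BHP,BLP}. Using it to absorb the second-order term of the descent inequality is in the spirit of \cite{KW}, of Pe\~na's growth property \cite{Pena}, and of \cite{YCLZ,Meynard}. What we add is a complete proof that uses only these elementary ingredients.

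\paragraph{Plan of the paper}
Section \ref{sec:data} contains the assumptions. Section \ref{sec:indiv} establishes the three observations. Sections \ref{sec:mfg} and \ref{sec:gcg} deal with the potential problem and the algorithm, and Section \ref{sec:conv} proves the main result, Theorem \ref{thm:main}. Appendix \ref{app:lin} states the linear facts we use. Appendix \ref{app:exist} proves the existence of the equilibrium and can be skipped by a reader who accepts it from \cite{BHP}.

\section{Data and main assumptions}\label{sec:data}

\subsection{Notations}

Let $T>0$, $Q=\Td\times[0,T]$, and let $\mathcal{D}_1$ be the set of bounded probability densities on $\Td$. The word \emph{H\"older} means H\"older continuous with some exponent, which may vary from one function to another. A function $\psi$ on $Q$ is \emph{classical} if $\psi$, $\partial_t\psi$, $\nabla\psi$ and $D^2_{xx}\psi$ are H\"older. A vector field $v$ is \emph{regular} if $v$ and $D_xv$ are H\"older. These are the classes $\mathcal{C}^{2+\alpha,1+\alpha/2}$ and $\mathcal{C}^{1+\alpha,\alpha}$ of \cite{BLP}, with $\alpha$ unspecified.

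The data are $\mi\in\mathcal{D}_1$, $g\colon\Td\to\R$, and
\[
L\colon Q\times\R^d\to\R,\quad f\colon Q\times\mathcal{D}_1\to\R,\quad
\phi\colon[0,T]\times\R^n\to\R^n,\quad a\colon Q\to\R^{n\times d}.
\]
We write $a^\star$ for the transpose of $a$ and set
\[
H(x,t,q)=\sup_{\nu\in\R^d}\{-\langle q,\nu\rangle-L(x,t,\nu)\},\qquad
Aw(t)=\int_{\Td}a(x,t)w(x,t)\dd x .
\]
The letter $C$ denotes a constant that depends only on the data and may change from line to line.

\subsection{Coupled system and assumptions}

The equilibrium conditions on $(m,v,u,\gamma,P)$ are
\begin{equation}\label{MFG}\tag{MFG}
\left\{
\begin{array}{cll}
\text{(i)}&-\partial_tu-\Delta u+H(x,t,\nabla u+a^\star P)=\gamma,&u(T)=g,\\[2pt]
\text{(ii)}&v=-H_p(x,t,\nabla u+a^\star P),\\[2pt]
\text{(iii)}&\partial_tm-\Delta m+\nabla\cdot(mv)=0,&m(0)=\mi,\\[2pt]
\text{(iv)}&\gamma(x,t)=f(x,t,m(t)),\\[2pt]
\text{(v)}&P(t)=\phi(t,A[mv](t)).
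\end{array}\right.
\end{equation}
A solution is called classical if $m$ and $u$ are classical, $v$ is regular, and $\gamma$ and $P$ are H\"older.

We keep the assumptions of \cite{BLP} and their numbering. For some $C_0>0$ and $\alpha_0\in(0,1)$, and for all values of the arguments:
\begin{itemize}
\item[(A1)] $\langle L_v(x,t,\nu)-L_v(x,t,\nu'),\nu-\nu'\rangle\ge|\nu-\nu'|^2/C_0$;
\item[(A2)] $L(x,t,\nu)\le C_0(1+|\nu|^2)$;
\item[(A3)] $|L(x,t,\nu)-L(x',t,\nu)|\le C_0|x-x'|(1+|\nu|^2)$;
\item[(A4)] $|\phi|\le C_0$;
\item[(A5)] $|f|\le C_0$;
\item[(A6)] $L$, $L_v$, $L_{vx}$, $L_{vv}$, $\phi$, $a$ and $D_xa$ are H\"older on bounded sets;
\item[(A7)] $|f(x,t,m)-f(x',t',m')|\le C_0\big(|x-x'|+|t-t'|^{\alpha_0}+\|m-m'\|_{L^2(\Td)}\big)$;
\item[(A8)] $|\phi(t,z)-\phi(t,z')|\le C_0|z-z'|$;
\item[(A9)] $\mi$ and $g$ belong to $\mathcal{C}^{2+\alpha_0}(\Td)$, and $\mi>0$.
\end{itemize}
Assumption (A1) is the strong convexity required in \cite{BLP}, where the square is omitted by a misprint. We shall not need (A2). Recall that $-H_p(x,t,q)$ is the unique $\nu$ such that $L_v(x,t,\nu)+q=0$. By (A1), it is $C_0$-Lipschitz in $q$.

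\subsection{Potentials}

The congestion is monotone, that is, $\int_{\Td}(f(x,t,m')-f(x,t,m))(m'-m)\dd x\ge0$. It has a potential $F$:
\[
F(t,m')-F(t,m)=\int_0^1\!\int_{\Td}f(x,t,m+s(m'-m))(m'-m)\dd x\dd s .
\]
The price is $\phi=\nabla_z\Phi$, with $\Phi(t,\cdot)$ convex. Only differences of potentials matter, so we normalize $F(t,\mi)=\Phi(t,0)=0$.

\section{Estimates for the individual control problem}\label{sec:indiv}

A coupling $c=(\gamma,P)$ is \emph{admissible} if $\gamma$ and $P$ are H\"older and bounded by $C_0$, and $\gamma$ is $C_0$-Lipschitz in $x$. We set $\|c\|_*=\|\gamma\|_{L^\infty(Q)}+\|P\|_{L^2(0,T)}$ and
\[
\ell_c(x,t,\nu)=L(x,t,\nu)+\gamma(x,t)+\langle P(t),a(x,t)\nu\rangle .
\]
The constants of this section are uniform over admissible couplings.

\subsection{The Hamilton--Jacobi--Bellman equation}

Equation (\ref{MFG},i) can be written as
\begin{equation}\label{HJB}
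\partial_tu+\Delta u+\min_{\nu\in\R^d}\{\ell_c(x,t,\nu)+\langle\nu,\nabla u\rangle\}=0,\qquad u(T)=g,
\end{equation}
and (\ref{MFG},ii) says that $v$ is the minimizer.

\begin{lemma}\label{lem:mp}
Let $\psi$ be classical and let $\eta\in\mathcal{C}([0,T])$. Suppose that $\psi(T)\le0$ and that $\partial_t\psi+\Delta\psi\ge-\eta(t)$ at every point where $\nabla\psi=0$. Then $\psi(x,t)\le\int_t^T\eta(s)\dd s$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. A positive maximum of $\psi-\int_t^T(\eta+\varepsilon)\dd s$ would be attained at some $t<T$. There we would have $\nabla\psi=0$, $\Delta\psi\le0$ and $\partial_t\psi+\eta+\varepsilon\le0$, contrary to the hypothesis. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:hjb}
For admissible $c$, equation \eqref{HJB} has a unique classical solution $u_c$, and the minimizer $v_c$ is regular. There is a constant $K$, depending only on the data, such that
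\begin{equation}\label{eq:hjbest}
|\nabla u_c|\le C,\qquad|v_c|\le K,\qquad\|u_c-u_{c'}\|_{L^\infty(Q)}\le C\|c-c'\|_*
\end{equation}
for all admissible $c$ and $c'$.
\end{lemma}

\begin{proof}
\step{Step 1: Bounded controls.}
For $R>0$, let $h(x,t,q)=\min_{|\nu|\le R}\{\ell_c(x,t,\nu)+\langle\nu,q\rangle\}$. This function is H\"older in $(x,t)$ and $R$-Lipschitz in $q$. Let $G_t$ be the heat kernel. By Lemma \ref{lem:heat}, the map
\[
q\longmapsto G_{T-t}*\nabla g+\int_t^T\nabla G_{s-t}*h(\cdot,s,q(\cdot,s))\dd s
\]
sends $\mathcal{C}(Q;\R^d)$ into H\"older functions. For the norm $\sup_Qe^{-\rho(T-t)}|q|$, its Lipschitz constant is at most $CR\int_0^\infty r^{-1/2}e^{-\rho r}\dd r$, which is less than $1$ for large $\rho$. Let $q$ be its fixed point. By Theorem \ref{thm:lin}, the linear equation $\partial_tu+\Delta u+h(x,t,q)=0$ with $u(T)=g$ has a classical solution. Duhamel's formula gives $\nabla u=q$. Hence $u$ solves \eqref{HJB} with the minimum restricted to $|\nu|\le R$.

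\step{Step 2: A gradient bound independent of $R$.}
By (A1) and (A6), we have $\ell_c\ge|\nu|^2/C-C$ and $\ell_c(x,t,0)\le C$. Thus $|h(x,t,0)|\le C$, and Lemma \ref{lem:mp} applied to $\pm u-\|g\|_\infty$ gives $|u|\le C$.

Choose $M$, depending only on the data, such that
\[
\hat\ell:=\ell_c+M\ge(1+|\nu|^2)/C,\qquad\hat g:=g+M\ge1 .
\]
The function $U=u+M(1+T-t)$ solves the restricted equation with data $(\hat\ell,\hat g)$. By (A3), (A6) and admissibility, $\hat\ell$ is Lipschitz in $x$ with constant $C(1+|\nu|^2)$. So for $y\in\R^d$ and $\lambda=1+C|y|$,
\[
\hat\ell(x+y,t,\nu)\le\lambda\hat\ell(x,t,\nu),\qquad\hat g(x+y)\le\lambda\hat g(x).
\]
Let $\psi(x,t)=U(x+y,t)-\lambda U(x,t)$, so that $\psi(T)\le0$. At a point where $\nabla\psi=0$, put $\zeta=\nabla U(x+y,t)=\lambda\nabla U(x,t)$. Then
\[
\partial_t\psi+\Delta\psi=\min_{|\nu|\le R}\{\lambda\hat\ell(x,t,\nu)+\langle\nu,\zeta\rangle\}
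-\min_{|\nu|\le R}\{\hat\ell(x+y,t,\nu)+\langle\nu,\zeta\rangle\}\ge0 .
\]
Lemma \ref{lem:mp} gives $\psi\le0$, that is, $U(x+y,t)-U(x,t)\le C|y|\,U(x,t)$. Therefore $|\nabla u|\le C$, with $C$ independent of $R$.

\step{Step 3: Removal of the constraint.}
The unconstrained minimizer $v$ solves
\begin{equation}\label{eq:foc}
L_v(x,t,v)+\nabla u+a^\star P=0 .
\end{equation}
By (A1) and Step 2, $|v|\le C_0|L_v(x,t,0)+\nabla u+a^\star P|\le K$, with $K$ independent of $R$ and $c$. For $R=K$ the constraint is thus inactive, and $u$ solves \eqref{HJB}. By \eqref{eq:foc}, (A1) and (A6), $v$ is H\"older. So is $D_xv=-L_{vv}^{-1}\big(L_{vx}+D_x(\nabla u+a^\star P)\big)$, which is given by the implicit function theorem.

\step{Step 4: Uniqueness and stability.}
Lemma \ref{lem:mp} with $\eta=0$, applied to the difference of two classical solutions, proves uniqueness. Finally, $u_c$ and $u_{c'}$ solve the restricted equations with $R=K$. For $|\nu|\le K$ we have
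\[
|\ell_c-\ell_{c'}|\le\eta(t):=\|\gamma-\gamma'\|_\infty+C|P(t)-P'(t)| .
\]
Apply Lemma \ref{lem:mp} to $\pm(u_c-u_{c'})$.
\end{proof}

\begin{remark}
By It\^o's formula, $u_c$ is the value function for the dynamics $\mathrm{d}X_s=\nu_s\dd s+\sqrt2\dd B_s$ with running cost $\ell_c$ and terminal cost $g$, and $v_c$ is an optimal feedback. Thus $u_c$ is the function denoted $\mathsf{u}[\gamma,P]$ in \cite{BLP}. We do not use this interpretation.
\end{remark}

\subsection{The Fokker--Planck equation}

\begin{lemma}\label{lem:fp}
For $v=v_c$, equation \textup{(\ref{MFG},iii)} has a unique classical solution $m_c$, and $1/C\le m_c\le C$.
\end{lemma}

\begin{proof}
Since $v_c$ is regular, Theorem \ref{thm:lin} gives existence, uniqueness and preservation of sign. Fix $\tau>0$ such that $K\int_0^\tau\|\nabla G_r\|_{L^1}\dd r\le1/3$. Given $s\in[0,T)$, let $\hat m$ solve the same equation on $I=[s,s+\tau]\cap[0,T]$ with $\hat m(s)=1$. Duhamel's formula reads
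\[
\hat m(t)-1=-\int_s^t\nabla G_{t-r}*(\hat mv_c)(r)\dd r .
\]
Hence $\|\hat m-1\|_\infty\le\|\hat m\|_\infty/3$, which forces $1/2\le\hat m\le3/2$. By linearity and preservation of sign,
\[
\tfrac12\min m_c(s)\le\hat m\,\min m_c(s)\le m_c\le\hat m\,\max m_c(s)\le\tfrac32\max m_c(s)
\quad\text{on }\Td\times I .
\]
Starting from $\mi$, apply this $\lceil T/\tau\rceil$ times.
\end{proof}

\subsection{Quadratic growth of the individual cost}

Fix $p>d+2$. The feasible set $\Rt$ of \cite{BLP} consists of the pairs $\xi=(m,w)$ with $m\in W^{2,1,p}(Q)$ and $w\in L^\infty(0,T;W^{1,\infty}(\Td;\R^d))$ such that
\[
\partial_tm-\Delta m+\nabla\cdot w=0,\qquad m(0)=\mi,\qquad m>0\text{ on }Q .
\]
This set is convex. For $\xi\in\Rt$, the density $m$ is continuous, $m(t)\in\mathcal{D}_1$, and $v:=w/m$ is bounded. We call $\xi\in\Rt$ \emph{regular} if $m$ is classical and $w$ is regular. Define
\[
\|\xi\|^2=\|m\|^2_{L^\infty(0,T;L^2(\Td))}+\|w\|^2_{L^2(Q)},\qquad
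\Z_c(\xi)=\int_Q\ell_c(x,t,v)\,m\dd x\dd t+\int_{\Td}g\,m(T)\dd x .
\]
The individual cost $\Z_c$ is convex on $\Rt$, since $(m,w)\mapsto m\,\ell_c(x,t,w/m)$ is the perspective of a convex function. For admissible $c$, the \emph{best response} $\br[c]=(m_c,w_c)$, where $w_c=m_cv_c$, is a regular element of $\Rt$.

\begin{lemma}\label{lem:growth}
Let $c$ be admissible and let $\xi\in\Rt$ satisfy $1/\kappa\le m\le\kappa$. Then
\begin{equation}\label{eq:growth}
\|v-v_c\|^2_{L^2(Q)}+\|\xi-\br[c]\|^2\le C\kappa\,\big(\Z_c(\xi)-\Z_c(\br[c])\big).
\end{equation}
In particular, $\br[c]$ is the only minimizer of $\Z_c$ on $\Rt$.
\end{lemma}

\begin{proof}
Let $\Gamma(\nu)=\ell_c(x,t,\nu)+\langle\nu,\nabla u_c\rangle$. This function is strongly convex and minimal at $v_c$, and \eqref{HJB} says that $\partial_tu_c+\Delta u_c=-\Gamma(v_c)$. Testing the equation of $m$ with $u_c$ gives
\[
\Z_c(\xi)-\int_{\Td}u_c(0)\,\mi\dd x=\int_Q\big(\Gamma(v)-\Gamma(v_c)\big)m\dd x\dd t .
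\]
The right-hand side vanishes for $\xi=\br[c]$. Hence, by (A1),
\[
\Z_c(\xi)-\Z_c(\br[c])\ge\frac{D}{2C_0},\qquad\text{where }D=\int_Q|v-v_c|^2m\dd x\dd t .
\]
Put $r=m(v-v_c)$. Both $\|v-v_c\|^2_{L^2(Q)}$ and $\|r\|^2_{L^2(Q)}$ are at most $\kappa D$. The differences $\mu=m-m_c$ and $\omega=w-w_c=r+\mu v_c$ satisfy $\partial_t\mu-\Delta\mu+\nabla\cdot\omega=0$ and $\mu(0)=0$. With norms taken in $L^2(\Td)$,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|\mu\|_2^2=-2\|\nabla\mu\|_2^2+2\int_{\Td}\langle\nabla\mu,\omega\rangle\dd x
\le\tfrac12\|\omega\|_2^2\le\|r\|_2^2+K^2\|\mu\|_2^2 .
\]
Gronwall's lemma gives $\sup_t\|\mu(t)\|_2^2\le C\kappa D$, and then $\|\omega\|^2_{L^2(Q)}\le C\kappa D$.
\end{proof}

\section{Properties of the solution to the mean field game system}\label{sec:mfg}

The potential cost of $\xi=(m,w)\in\Rt$ is
\[
\J(\xi)=\int_QL(x,t,v)\,m\dd x\dd t+\int_0^T\big(F(t,m(t))+\Phi(t,Aw(t))\big)\dd t+\int_{\Td}g\,m(T)\dd x .
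\]
The coupling generated by $\xi$ is $\cp[\xi]=\big(f(x,t,m(t)),\,\phi(t,Aw(t))\big)$. By (A4)--(A7), it is admissible when $\xi$ is regular. Write $\langle c,\xi\rangle=\int_Q\gamma m\dd x\dd t+\int_0^T\langle P,Aw\rangle\dd t$. By the Cauchy--Schwarz inequality, (A7) and (A8),
\begin{equation}\label{eq:lip}
|\langle c,\xi\rangle|\le C\|c\|_*\|\xi\|,\qquad\|\cp[\xi']-\cp[\xi]\|_*\le C\|\xi'-\xi\| .
\end{equation}

\begin{lemma}\label{lem:taylor}
For $\xi,\xi'\in\Rt$ and $c=\cp[\xi]$,
\begin{equation}\label{eq:taylor}
0\le\big(\J(\xi')-\J(\xi)\big)-\big(\Z_c(\xi')-\Z_c(\xi)\big)\le C\|\xi'-\xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The terms in $L$ and $g$ cancel, so the middle quantity equals
\[
\int_0^1\big\langle\cp[\xi+s(\xi'-\xi)]-\cp[\xi],\,\xi'-\xi\big\rangle\dd s .
\]
The integrand is nonnegative because $f$ and $\phi$ are monotone. It is at most $C\|\xi'-\xi\|^2$ by \eqref{eq:lip}.
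\end{proof}

\begin{theorem}\label{thm:eq}
The system \eqref{MFG} has exactly one classical solution $(\bar m,\bar v,\bar u,\bar\gamma,\bar P)$. The pair $\bar\xi=(\bar m,\bar w)$, with $\bar w=\bar m\bar v$, is the only minimizer of $\J$ on $\Rt$. If $\xi\in\Rt$ and $1/\kappa\le m\le\kappa$, then
\begin{equation}\label{eq:growthJ}
\|v-\bar v\|^2_{L^2(Q)}+\|\xi-\bar\xi\|^2\le C\kappa\,\big(\J(\xi)-\J(\bar\xi)\big).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:hjb} and \ref{lem:fp}, classical solutions correspond to regular pairs $\bar\xi$ with $\bar\xi=\br[\bar c]$ and $\bar c=\cp[\bar\xi]$. Such a pair is constructed in Appendix \ref{app:exist}. For any such pair, \eqref{eq:taylor} gives $\J(\xi)-\J(\bar\xi)\ge\Z_{\bar c}(\xi)-\Z_{\bar c}(\br[\bar c])$, and \eqref{eq:growthJ} follows from \eqref{eq:growth}. So $\bar\xi$ is the only minimizer of $\J$, and it determines the other unknowns.
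\end{proof}

\section{Generalized conditional gradient}\label{sec:gcg}

The method of \cite{BLP} is Algorithm \ref{algo}. The feasibility of the initial pair is implicit there, since the costs are defined on $\Rt$.

\begin{algorithm}[H]
\caption{Generalized conditional gradient}\label{algo}
\begin{algorithmic}
\STATE Input: a regular pair $\bar\xi_0\in\Rt$ and steps $\delta_k\in[0,1]$.
\FOR{$k=0,1,2,\dots$}
\STATE Form the coupling $c_k=(\gamma_k,P_k)=\cp[\bar\xi_k]$.
\STATE Compute the minimizer $\xi_k=(m_k,w_k)$ of $\Z_{c_k}$ on $\Rt$.
\STATE Set $\bar\xi_{k+1}=(1-\delta_k)\bar\xi_k+\delta_k\xi_k$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We write $\bar\xi_k=(\bar m_k,\bar w_k)$, $\bar v_k=\bar w_k/\bar m_k$, $u_k=u_{c_k}$ and $v_k=v_{c_k}$. From now on, $C$ may also depend on $\bar\xi_0$, but not on $k$ or on the steps.

By Lemmas \ref{lem:hjb} and \ref{lem:fp}, we can fix $\kappa$ so large that the convex set
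\[
\K=\{(m,w)\in\Rt\text{ regular}:\ 1/\kappa\le m\le\kappa,\ |w|\le\kappa\}
\]
contains $\bar\xi_0$ and the best response to every admissible coupling.

\begin{lemma}\label{lem:wp}
Algorithm \ref{algo} is well defined. For every $k$, the coupling $c_k$ is admissible, $\xi_k=\br[c_k]$, and both $\xi_k$ and $\bar\xi_k$ belong to $\K$.
\end{lemma}

\begin{proof}
If $\bar\xi_k\in\K$, then $c_k$ is admissible and Lemma \ref{lem:growth} gives $\xi_k=\br[c_k]\in\K$. By convexity, $\bar\xi_{k+1}\in\K$.
\end{proof}

\paragraph{Link with the fictitious play}
The lemma identifies $\xi_k$ as the best response to the belief $\bar\xi_k$. The gain from playing it is the \emph{exploitability} $\sigma_k$, and the \emph{primal gap} is $\epsilon_k$:
\[
\sigma_k=\Z_{c_k}(\bar\xi_k)-\Z_{c_k}(\xi_k),\qquad\epsilon_k=\J(\bar\xi_k)-\inf_{\Rt}\J .
\]
The cost $\Z_c$ is bounded on $\K$, uniformly over admissible $c$, so $0\le\sigma_k\le C$.

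\section{Convergence results}\label{sec:conv}

The next lemma does not use Theorem \ref{thm:eq}.

\begin{lemma}\label{lem:descent}
There is a constant $C_1\ge1$ such that, for all $k$,
\begin{equation}\label{eq:descent}
\epsilon_k\le\sigma_k\le4C_1\epsilon_k,\qquad\epsilon_{k+1}\le\epsilon_k-\delta_k(1-C_1\delta_k)\sigma_k .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\Rt$, the lower bound in \eqref{eq:taylor} gives $\J(\bar\xi_k)-\J(\xi)\le\Z_{c_k}(\bar\xi_k)-\Z_{c_k}(\xi)\le\sigma_k$. Thus $\epsilon_k\le\sigma_k$. Next, \eqref{eq:growth} with $c=c_k$ and $\xi=\bar\xi_k$ yields
\begin{equation}\label{eq:key}
\|\xi_k-\bar\xi_k\|^2\le C\sigma_k .
\end{equation}
For $\delta\in[0,1]$, the upper bound in \eqref{eq:taylor}, the convexity of $\Z_{c_k}$ and \eqref{eq:key} give
\[
\J\big(\bar\xi_k+\delta(\xi_k-\bar\xi_k)\big)-\J(\bar\xi_k)
\le-\delta\sigma_k+C\delta^2\|\xi_k-\bar\xi_k\|^2\le-\delta(1-C_1\delta)\sigma_k .
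\]
Taking $\delta=\delta_k$ proves the last inequality in \eqref{eq:descent}. The left-hand side is always at least $-\epsilon_k$, so taking $\delta=1/(2C_1)$ proves $\sigma_k\le4C_1\epsilon_k$.
\end{proof}

\begin{theorem}\label{thm:main}
For any steps $\delta_k\in[0,1]$ and all $k$, we have $\epsilon_k\le\sigma_k\le C\min\{\epsilon_k,\epsilon_k^{1/2}\}$ and
\begin{multline}\label{eq:main}
\|\bar v_k-\bar v\|_{L^2(Q)}+\|\bar m_k-\bar m\|_{L^\infty(0,T;L^2(\Td))}+\|\bar w_k-\bar w\|_{L^2(Q)}\\
+\|P_k-\bar P\|_{L^2(0,T)}+\|\gamma_k-\bar\gamma\|_{L^\infty(Q)}+\|u_k-\bar u\|_{L^\infty(Q)}\le C\epsilon_k^{1/2}.
\end{multline}
Moreover,
\begin{equation}\label{eq:rates}
\epsilon_k\le\frac{C}{(k+2)^2}\quad\text{if }\delta_k=\frac2{k+2},\qquad\qquad
\epsilon_k\le\frac{C}{k+1}\quad\text{if }\delta_k=\frac1{k+1}.
\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1: Exploitability.}
Combine \eqref{eq:descent} with $\sigma_k\le C$.

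\step{Step 2: Variables.}
Inequality \eqref{eq:growthJ} with $\xi=\bar\xi_k$ bounds the first three terms of \eqref{eq:main}. The other three are controlled by \eqref{eq:hjbest} and \eqref{eq:lip}:
\[
\|u_k-\bar u\|_{L^\infty(Q)}\le C\|c_k-\bar c\|_*,\qquad
\|c_k-\bar c\|_*\le C\|\bar\xi_k-\bar\xi\|\le C\epsilon_k^{1/2}.
\]

\step{Step 3: Rates.}
By \eqref{eq:descent}, $\epsilon_{k+1}\le(1-\delta_k+4C_1^2\delta_k^2)\,\epsilon_k$. Hence
\[
\epsilon_k\le\epsilon_0\exp\Big(-\sum_{j<k}\delta_j+4C_1^2\sum_{j<k}\delta_j^2\Big).
\]
For $\delta_j=\theta/(j+\theta)$, the first sum is at least $\theta\ln(1+k/\theta)$ and the second is bounded. Take $\theta=2$ and $\theta=1$.
\end{proof}

The bounds \eqref{eq:rates} imply the rates $O(1/k)$ and $O(\ln(k)/k)$ of \cite{BLP}, so Lemma \ref{lem:wp} and Theorem \ref{thm:main} contain the well-posedness and all the convergence rates of that paper. Step 3 also gives the rate $O(k^{-\theta})$ of \cite{LP} for every $\theta>0$. For the constant step $\delta_k=1/(2C_1)$, and hence for exact line search, \eqref{eq:descent} gives
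\begin{equation}\label{eq:linear}
\epsilon_{k+1}\le\Big(1-\frac1{4C_1}\Big)\epsilon_k .
\end{equation}

\appendix

\section{Linear parabolic equations}\label{app:lin}

The following textbook result is the periodic case of \cite[Chapter IV, Theorem 5.1]{LSU}, together with the weak maximum principle \cite[Chapter 2]{Friedman}.

\begin{theorem}\label{thm:lin}
Let $s\in[0,T)$, let $b$, $b_0$ and $h$ be H\"older on $\Td\times[s,T]$, and let $\psi_0\in\mathcal{C}^{2+\alpha}(\Td)$ for some $\alpha\in(0,1)$. The problem
\[
\partial_t\psi-\Delta\psi+\langle b,\nabla\psi\rangle+b_0\psi=h,\qquad\psi(s)=\psi_0,
\]
has a unique classical solution. If $h=0$ and $\psi_0\ge0$, then $\psi\ge0$.
\end{theorem}

Let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$, acting on periodic functions by convolution over $\R^d$. By scaling, $\|D^jG_t\|_{L^1}=C_jt^{-j/2}$.

\begin{lemma}\label{lem:heat}
Let $\psi_0$ be Lipschitz on $\Td$ and let $h\in L^\infty(Q)$. The functions $G_t*\psi_0$ and $\int_0^t\nabla G_{t-s}*h(s)\dd s$ are H\"older on $Q$ with exponent $1/4$. Their H\"older norms are at most $C\|\psi_0\|_{W^{1,\infty}}$ and $C\|h\|_\infty$, respectively.
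\end{lemma}

\begin{proof}
The first function is Lipschitz in $x$ and $1/2$-H\"older in $t$. For the second, integrate in $t$ the inequalities
\begin{align*}
\|\nabla G_t(\cdot+y)-\nabla G_t\|_{L^1}&\le C\min\{t^{-1/2},|y|t^{-1}\}\le C|y|^{1/2}t^{-3/4},\\
\|\nabla G_{t+\tau}-\nabla G_t\|_{L^1}&\le C\min\{t^{-1/2},\tau t^{-3/2}\}\le C\tau^{1/4}t^{-3/4},
\end{align*}
and use $\int_0^\tau\|\nabla G_t\|_{L^1}\dd t\le C\tau^{1/2}$.
\end{proof}

\section{Existence of a classical solution to the mean field game system}\label{app:exist}

We construct a regular pair $\xi$ with $\xi=\br[\cp[\xi]]$ as a limit of the algorithm. Its existence was first proved in \cite{BHP} with the Leray--Schauder theorem. As in that paper, the regularity of the price comes from the monotonicity of $\phi$.

\step{Step 1: The limit.}
Run Algorithm \ref{algo} from $\bar\xi_0=\br[(0,0)]$ with $\delta_k=1/(2C_1)$. Inequality \eqref{eq:linear} relies only on Lemma \ref{lem:descent}. Together with \eqref{eq:descent} and \eqref{eq:key}, it shows that $\|\xi_k-\bar\xi_k\|$ decays geometrically. Hence $\bar\xi_k$ and $\xi_k$ converge in the norm $\|\cdot\|$ to the same pair $\xi=(m,w)$, with $m(t)\in\mathcal{D}_1$. By (A7) and (A8), $c_k\to c=(\gamma,P):=\cp[\xi]$ in the norm $\|\cdot\|_*$.

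The functions $\partial_tu_k+\Delta u_k$ and $w_k$ are uniformly bounded. By Duhamel's formula and Lemma \ref{lem:heat}, $\nabla u_k$ and $m_k$ are uniformly H\"older. Along a subsequence, $\nabla u_k\to q$ and $m_k\to m$ uniformly, and $P_k\to P$ almost everywhere. The limits $q$ and $m$ are H\"older, and so is $\gamma$.

Set $v=-H_p(x,t,q+a^\star P)$ and $z=A[mv]$. For almost every $t$, we have $v_k(t)\to v(t)$ uniformly. Therefore, for $t$ in a set $E$ of full measure, $|v(t)|\le K$, $w(t)=m(t)v(t)$, $P(t)=\phi(t,z(t))$, and
\begin{equation}\label{eq:limfoc}
L_v(x,t,v(x,t))+q(x,t)+a^\star(x,t)\phi(t,z(t))=0 .
\end{equation}

\step{Step 2: The price is H\"older.}
Let $s,t\in E$ and put $e(x)=v(x,t)-v(x,s)$. By \eqref{eq:limfoc}, (A6) and the regularity of $q$ and $m$, there is $\alpha>0$ such that, uniformly,
\begin{gather*}
L_v(x,t,v(x,t))-L_v(x,t,v(x,s))+a^\star(x,t)\big(\phi(t,z(t))-\phi(t,z(s))\big)=O(|t-s|^\alpha),\\
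\int_{\Td}a(x,t)e(x)m(x,t)\dd x=z(t)-z(s)+O(|t-s|^\alpha).
\end{gather*}
Multiply the first relation by $e\,m(t)$ and integrate. Using (A1) and the second relation, we get
\[
\frac1{C_0}\int_{\Td}|e|^2m(t)\dd x+\big\langle\phi(t,z(t))-\phi(t,z(s)),\,z(t)-z(s)\big\rangle\le C|t-s|^\alpha .
\]
The scalar product is nonnegative, so $\int_{\Td}|e|^2m(t)\dd x\le C|t-s|^\alpha$. The second relation then gives $|z(t)-z(s)|\le C|t-s|^{\alpha/2}$. Thus $P$ has a H\"older representative, and $c$ is admissible.

\step{Conclusion.}
Since $\Z_{c_k}(\xi_k)\le\Z_{c_k}(\br[c])$, Lemma \ref{lem:growth} and \eqref{eq:lip} give
\[
\|\xi_k-\br[c]\|^2\le C\big(\Z_c(\xi_k)-\Z_c(\br[c])\big)\le C\langle c-c_k,\,\xi_k-\br[c]\rangle\longrightarrow0 .
\]
Hence $\xi=\br[c]$. This pair is regular and satisfies $\cp[\xi]=c$. \qed

\end{document}
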